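\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand\zvec{{\bf z}}
\newcommand\qvec{{\bf q}}
\newcommand\pvec{{\bf p}}
\newcommand\xvec{{\bf x}}
\newcommand\yvec{{\bf y}}
\newcommand\uvec{{\bf u}}
\newcommand\vvec{{\bf v}}
\newcommand\avec{{\bf a}}
\newcommand\bvec{{\bf b}}
\newcommand\cvec{{\bf c}}
\newcommand\Fvec{{\bf F}}
\newcommand\Svec{{\bf S}}
\newcommand\xivec{{\boldsymbol \xi}}
\newcommand\Kmat{{\mathrm K}}
\newcommand\Mmat{{\mathrm M}}
\newcommand\Umat{{\mathrm U}}
\newcommand\Tmat{{\mathrm T}}
\newcommand\Rr{{\mathbb R}}
\newcommand\Cc{{\mathbb C}}
\newcommand\pspace{{\mathbb R}^{2n}}
\newcommand\subangle{{\scriptstyle \angle}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
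\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the singularity formula for the Maslov index of
integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For an integrable Hamiltonian system in $\pspace$, Foxman and Robbins
  expressed the Maslov index of a closed curve as twice a signed count of
  the nondegenerate corank-one singularities on a spanning disk.  We derive
  their formula from a single identity.  Let $A+iB$ be the complex
  determinant of the Hamiltonian vector fields of the integrals, and let
  $\Kmat$ be the linearisation of the combination of these fields which
  vanishes at a corank-one singularity.  Then, at that point, $dA\wedge dB$
  is a positive multiple of $[\Kmat^2\,\cdot\,,\cdot\,]$, where
  $[\,\cdot\,,\cdot\,]$ is the symplectic form.  The identity follows from
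  the product rule in a unitary basis, and no normal form or spectral
  decomposition is needed.  It also yields the symplectic structure of the
  nondegenerate singular set, and extends the formula to certain degenerate
  singularities.
\end{abstract}

\section{Introduction}\label{sec:intro}

At each regular point of an integrable system in $\pspace$, the Hamiltonian
vector fields of the integrals span a Lagrangian plane.  The Maslov index of
a closed curve of regular points records how often this plane turns as the
curve is traversed \cite{arnold}.  For cycles on invariant tori it supplies
the correction to the Bohr--Sommerfeld rules \cite{keller}.

A curve can have nonzero index only if every disk spanning it meets the
singular set.  Foxman and Robbins \cite[Theorem~3.1]{FR1} made this
quantitative.  Each transverse intersection with the nondegenerate
corank-one singularities contributes $\pm2$, according to its orientation
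and to whether the singularity is elliptic or hyperbolic.  They applied the
result to the Toda chain in \cite{FR2}.  Their proof starts from an
expression for the index as the winding number of a complex determinant
\cite{jmr92} (see also \cite{litrob87}), and most of the work lies in
finding the signs.  The derivative of the determinant is expressed through
left and right nullvectors, the generalised nullspace of the linearised flow
is analysed, the left nullvector is decomposed accordingly, and the
determinant is expanded along a model loop.

We know of no other published proof.  One could be obtained by reducing to
one freedom with the Darboux--Carath\'eodory theorem or Eliasson's normal
form (see \cite{pvn}); this requires a nonlinear canonical chart at each
singularity, together with the invariance of the index under such charts.
Among related results, Esterlis et al \cite{ehhl} compute the contributions
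of caustics from Poisson brackets, and Solomon \cite[Appendix~A]{solomon}
shows that the smooth fibres of a tame Lagrangian fibration have zero Maslov
class if the singular locus has codimension at least three.

Here we keep the determinant, and two observations which are also used in
\cite{FR1}: the Hermitian products of the Hamiltonian vector fields are
real, and the involution relations constrain the linearised flow when
differentiated at a singularity.  The new ingredient is the identity
\eqref{eq:key}, which replaces all four of the steps listed above.

Our notation is close to that of \cite{FR1}.  Points and vectors in
$\pspace$ are written $\zvec=(\qvec,\pvec)$, the symplectic form is
\begin{equation}
  [\zvec_1,\zvec_2]=\qvec_1\cdot\pvec_2-\pvec_1\cdot\qvec_2,
\end{equation}
and $E^\subangle$ is the skew-orthogonal complement of a subspace $E$.  A
smooth function $f$ has Hamiltonian vector field
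$\xivec_f=(\partial f/\partial\pvec,-\partial f/\partial\qvec)$, so that
\begin{equation}\label{eq:ham}
  df(\vvec)=[\xivec_f,\vvec],\qquad
  \{f,g\}=df(\xivec_g)=[\xivec_f,\xivec_g].
\end{equation}
Let $\Fvec=(F_1,\ldots,F_n)$ be the smooth integrals of an integrable
system, and write $\xivec_\alpha$ for $\xivec_{F_\alpha}$.  That they are in
involution means that
\begin{equation}\label{eq:involution}
  [\xivec_\alpha,\xivec_\beta]=0,\qquad 1\le\alpha,\beta\le n.
\end{equation}
Let $\lambda(\zvec)$ be the real span of the $\xivec_\alpha(\zvec)$.  The
{\it regular set} $R$ is the set where $\dim\lambda=n$.  Its complement is
the {\it singular set} $\Sigma$, and $\Sigma_k\subset\Sigma$ is the set
where $\dim\lambda=n-k$, ie where $d\Fvec$ has corank $k$.

For $\yvec\in\Sigma_1$, choose a nonzero $\cvec\in\Rr^n$ such that
$f=\cvec\cdot\Fvec$ is critical at $\yvec$, and put
\begin{equation}\label{eq:K}
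  \Kmat(\yvec)=\frac{\partial\xivec_f}{\partial\zvec}(\yvec),\qquad
  \tau(\yvec)=\tfrac12\Tr\Kmat^2(\yvec).
\end{equation}
Since $\cvec$ is unique up to scale, a different choice multiplies $\Kmat^2$
and $\tau$ by the same positive number.  The form $[\Kmat\uvec,\vvec]$ is
the Hessian of $f$, and its symmetry gives
\begin{equation}\label{eq:Ksym}
  [\Kmat^2\uvec,\vvec]=-[\Kmat\uvec,\Kmat\vvec].
\end{equation}
The {\it corank-one nondegenerate singular set} is
\begin{equation}
  \Delta=\{\xvec\in\Sigma_1\,|\,\tau(\xvec)\ne0\}.
\end{equation}
Its points are elliptic if $\tau<0$ and hyperbolic if $\tau>0$.

In Section~\ref{sec:set} we prove the identity and read off the structure of
$\Delta$, which is needed to state the formula.  The formula is proved in
Section~\ref{sec:formula}.  The only facts we import are Arnold's
description of the Maslov index and the index formula for planar vector
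fields.  Section~\ref{sec:examples} contains two examples.

\section{The determinant and the singular set}\label{sec:set}

We describe $\Sigma$ as the zero set of a complex function $A+iB$, and
compute $dA\wedge dB$ there.  Taking a trace then shows that $\Delta$ is the
part of $\Sigma$ on which $\{A,B\}\neq0$.

Identify $\pspace$ with $\Cc^n$ by $(\qvec,\pvec)\mapsto\qvec-i\pvec$.  The
standard Hermitian product, antilinear in its first argument, becomes
\begin{equation}\label{eq:herm}
  \langle\uvec,\vvec\rangle=\uvec\cdot\vvec-i\,[\uvec,\vvec],
\end{equation}
where the dot is the Euclidean product on $\pspace$.  By
\eqref{eq:involution}, a Euclidean orthonormal basis of $\lambda(\zvec)$ is
therefore also orthonormal in $\Cc^n$.  Let $\Mmat$ be the complex matrix
with columns $\xivec_1,\ldots,\xivec_n$, and define $W$ and the real
functions $A$ and $B$ by
\begin{equation}\label{eq:W}
  W=A+iB=\det\Mmat
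   =\det\left(\frac{\partial F_\beta}{\partial p_\alpha}
        +i\frac{\partial F_\beta}{\partial q_\alpha}\right).
\end{equation}
Orthonormal vectors in $\Cc^n$ are independent over $\Cc$, so $\Mmat$ has
rank $\dim\lambda$.  Hence $W$ vanishes exactly on $\Sigma$.  On $\Sigma_k$
with $k>1$ all cofactors of $\Mmat$ vanish, so that $dW=0$ there.  On
$\Sigma_1$ we have the following.

\begin{prop}\label{prop:key}
  At each $\yvec\in\Sigma_1$ there is a number $\rho>0$ such that, for all
  $\uvec,\vvec\in\pspace$,
  \begin{equation}\label{eq:key}
    dA(\uvec)\,dB(\vvec)-dB(\uvec)\,dA(\vvec)=\rho\,[\Kmat^2\uvec,\vvec].
  \end{equation}
\end{prop}

\begin{proof}
  A constant invertible real linear change of the $F_\alpha$ multiplies $W$
  by a nonzero real number, and so multiplies the left-hand side of
  \eqref{eq:key} by a positive one.  The map
  $\avec\mapsto\sum_\alpha a_\alpha\xivec_\alpha(\yvec)$ takes $\Rr^n$ onto
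  $\lambda(\yvec)$ with kernel $\Rr\cvec$.  We may therefore assume that
  $F_1$ is the function $f$ in \eqref{eq:K}, and that the vectors
  $\bvec_\alpha=\xivec_\alpha(\yvec)$, $2\le\alpha\le n$, are orthonormal.
  Complete them to a unitary basis of $\Cc^n$ by a vector $\bvec_1$, with
  phase chosen so that $\det(\bvec_1,\ldots,\bvec_n)=1$.  Let
  $k_\alpha(\uvec)=\langle\bvec_\alpha,\Kmat\uvec\rangle$ be the components
  of $\Kmat\uvec$ in this basis.

  Now differentiate \eqref{eq:W} and \eqref{eq:involution} at $\yvec$.
  There $\xivec_1$ vanishes and has derivative $\Kmat$, so in each case the
  product rule leaves one term:
  \begin{align}
    dW(\uvec)&=\det(\Kmat\uvec,\bvec_2,\ldots,\bvec_n)=k_1(\uvec),\\
    0=d[\xivec_\alpha,\xivec_1](\uvec)
      &=[\bvec_\alpha,\Kmat\uvec]=-\Im k_\alpha(\uvec),\qquad \alpha\ge2.
  \end{align}
  Thus the first component of $\Kmat\uvec$ is $dW(\uvec)$, and the others
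  are real.  By \eqref{eq:Ksym} and \eqref{eq:herm},
  \begin{equation}
    [\Kmat^2\uvec,\vvec]
    =\Im\langle\Kmat\uvec,\Kmat\vvec\rangle
    =\Im\sum_{\alpha=1}^n\overline{k_\alpha(\uvec)}\,k_\alpha(\vvec)
    =\Im\left(\overline{dW(\uvec)}\,dW(\vvec)\right),
  \end{equation}
  which is the left-hand side of \eqref{eq:key}.
\end{proof}

The description of $\Delta$ in \cite[Theorem~2.1]{FR1} now reduces to the
fact, familiar from Dirac's second-class constraints \cite{dirac}, that two
functions with nonzero Poisson bracket cut out a symplectic submanifold.

\begin{thm}\label{thm:Delta}
  $\Delta$ is a symplectic submanifold of codimension two.  At
  $\xvec\in\Delta$,
  \begin{equation}\label{eq:proj}
    \Kmat^2=\tau\,\pi_*,
  \end{equation}
  where $\pi_*$ is the projection onto $(T_\xvec\Delta)^\subangle$ along
  $T_\xvec\Delta$.  In particular, $T_\xvec\Delta=\ker\Kmat^2$ and
  $(T_\xvec\Delta)^\subangle=\im\Kmat^2$.
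\end{thm}

\begin{proof}
  By \eqref{eq:ham}, the identity \eqref{eq:key} says that, on $\Sigma_1$,
  \begin{equation}\label{eq:K2}
    \rho\,\Kmat^2\uvec=dA(\uvec)\,\xivec_B-dB(\uvec)\,\xivec_A.
  \end{equation}
  Taking the trace gives $\rho\tau=\{A,B\}$.  As $dA=dB=0$ on the rest of
  $\Sigma$,
  \begin{equation}\label{eq:Delta}
    \Delta=\bigl\{\zvec\,\big|\,A(\zvec)=B(\zvec)=0,\
      \{A,B\}(\zvec)\ne0\bigr\}.
  \end{equation}
  On the open set where $\{A,B\}=[\xivec_A,\xivec_B]\ne0$, the vectors
  $\xivec_A$ and $\xivec_B$ span a symplectic plane $E$, and $dA$ and $dB$
  are independent.  Hence $\Delta$ is a codimension-two submanifold, and its
  tangent space $\ker dA\cap\ker dB=E^\subangle$ is symplectic.  By
  \eqref{eq:K2}, $\Kmat^2$ annihilates this tangent space and multiplies
  $\xivec_A$ and $\xivec_B$ by $\{A,B\}/\rho=\tau$.
\end{proof}

Although we shall not need it, $\Delta$ is also invariant under the flow of
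any Hamiltonian $h(\Fvec)$.  Such a flow preserves each $\xivec_\alpha$, so
it preserves $\Sigma_1$ and the line $\Rr\cvec$, and acts on $\Kmat$ by
conjugation.

\section{The formula for the Maslov index}\label{sec:formula}

Let $C$ be a continuous oriented closed curve in $R$.  Its Maslov index
$\mu(C)$ is the winding number of $\lambda(C)$ in the space of Lagrangian
planes.  By Arnold \cite{arnold}, this is the winding number about the
origin of $(\det\Umat)^2$, where $\Umat$ is any unitary matrix whose columns
span $\lambda$ over $\Rr$.  The overall sign is a convention, fixed here by
our identification of $\pspace$ with $\Cc^n$.  Since $\Mmat=\Umat\Tmat$ with
$\Tmat$ real and invertible, we have $(\det\Umat)^2=W^2/|W|^2$, and so
\begin{equation}\label{eq:wind}
  \mu(C)=2\times(\text{winding number of $W$ along $C$}).
\end{equation}
This is the formula of \cite{jmr92}, with the same sign as in
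\cite[(3.2)]{FR1}.

Let $D^2$ be the closed unit disk in the $(s,t)$-plane, with the usual
orientation.  We consider the same class of spanning disks as \cite{FR1}.

\begin{defn}\label{def:disk}
  Let $\Svec:D^2\to R\cup\Delta$ be continuous, and smooth in the interior.
  Suppose that $\Svec^{-1}(\Delta)$ consists of finitely many interior
  points $e_1,\ldots,e_N$, and put
  \begin{equation}\label{eq:uv}
    \xvec_j=\Svec(e_j),\qquad
    \uvec_j=\frac{\partial\Svec}{\partial s}(e_j),\qquad
    \vvec_j=\frac{\partial\Svec}{\partial t}(e_j).
  \end{equation}
  We call $\Svec$ a nondegenerately transverse disk if, for every $j$, the
  vectors $\pi_*\uvec_j$ and $\pi_*\vvec_j$ form a basis of
  $(T_{\xvec_j}\Delta)^\subangle$.  Its local orientation at $e_j$ is then
  $\sigma_j=\sgn[\pi_*\uvec_j,\pi_*\vvec_j]=\pm1$.
\end{defn}

\begin{thm}[Foxman and Robbins]\label{thm:main}
  If $C$ is the oriented boundary of a nondegenerately transverse disk
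  $\Svec$, then
  \begin{equation}\label{eq:main}
    \mu(C)=2\sum_{j=1}^N\sigma_j\sgn\tau(\xvec_j).
  \end{equation}
\end{thm}

We use the planar index formula in the following form (see, eg,
\cite[\S6]{milnor}).  {\it Let $g:D^2\to\Cc$ be continuous, and smooth in
the interior.  Suppose that $g$ has finitely many zeros, all interior and
with nonzero real Jacobian.  Then the winding number of $g$ along
$\partial D^2$ is the sum of the signs of these Jacobians.}  (The boundary
is homologous, away from the zeros, to a sum of small circles about them,
and on each circle $g$ is homotopic in $\Cc\setminus\{0\}$ to its linear
part.)

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The zeros of $g=W\circ\Svec$ are the points $e_j$.  By the chain rule and
  Proposition~\ref{prop:key}, the Jacobian of $g$ at $e_j$ is a positive
  multiple of $[\Kmat^2(\xvec_j)\uvec_j,\vvec_j]$.  By \eqref{eq:proj}, and
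  because the kernel and image of $\pi_*$ are skew-orthogonal,
  \begin{equation}\label{eq:sign}
    [\Kmat^2(\xvec_j)\uvec_j,\vvec_j]
      =\tau(\xvec_j)\,[\pi_*\uvec_j,\pi_*\vvec_j].
  \end{equation}
  The Jacobian is therefore nonzero, with sign $\sigma_j\sgn\tau(\xvec_j)$.
  The planar index formula and \eqref{eq:wind} give \eqref{eq:main}.
\end{proof}

The condition $\tau\neq0$ entered only through \eqref{eq:sign}, so the
argument proves somewhat more.  Let $\Svec:D^2\to R\cup\Sigma_1$ be
continuous, smooth in the interior, and have oriented boundary $C$.  Suppose
that $\Svec^{-1}(\Sigma_1)$ consists of finitely many interior points $e_j$.
Then, in the notation \eqref{eq:uv},
\begin{equation}\label{eq:general}
  \mu(C)=2\sum_{j=1}^N\sgn\,[\Kmat^2(\xvec_j)\uvec_j,\vvec_j],
\end{equation}
provided that none of the brackets is zero.  Here the $\xvec_j$ may be
degenerate.

\section{Examples}\label{sec:examples}

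\subsection{One freedom}

For $n=1$ and $F_1=H$, we have $W=H_p+iH_q$.  At a critical point,
$\Kmat^2$ is multiplication by $\tau=H_{qp}^2-H_{qq}H_{pp}$, and
\eqref{eq:key} reads $dH_p\wedge dH_q=\tau\,dq\wedge dp$.  As a check on the
signs, take $H=\frac12(q^2+p^2)$, for which $\tau=-1$.  On the circle
$(q,p)=(\cos\theta,\sin\theta)$ we have $W=ie^{-i\theta}$, so that
\eqref{eq:wind} and \eqref{eq:main} both give $\mu=-2$.

\subsection{A degenerate singularity}

The family
\begin{equation}
  F_1=\tfrac12p_1^2+\tfrac12p_2q_1^2-\epsilon q_1,\qquad F_2=p_2
\end{equation}
is given in \cite[Section~5.2]{FR1} as a case where, at $\epsilon=0$,
Theorem~\ref{thm:main} does not apply.  Here $W=p_1+i(p_2q_1-\epsilon)$, and
every singularity has corank one.  At a singularity we may take
$\cvec=(1,-\frac12q_1^2)$, which gives $\tau=-p_2$ and
\begin{equation}
  \Kmat\,(\delta q_1,\delta q_2,\delta p_1,\delta p_2)
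   =(\delta p_1,\ q_1\delta q_1,\ -p_2\delta q_1-q_1\delta p_2,\ 0).
\end{equation}
For $|a|>|\epsilon|$, the disk $\qvec=(a,0)$, $\pvec=(s,t)$ meets $\Sigma$
only at $(s,t)=(0,\epsilon/a)$.  There
$[\Kmat^2\uvec,\vvec]=-[\Kmat\uvec,\Kmat\vvec]=a$, so \eqref{eq:general}
gives $\mu(C)=2\sgn a$.  As $\epsilon$ passes through zero, both
$\tau=-\epsilon/a$ and the local orientation change sign, while
\eqref{eq:general} applies throughout.  At $\epsilon=0$ we have $\tau=0$ but
$\Kmat^2\ne0$.  This corrects a remark following
\cite[Proposition~2.3]{FR1}, on which the proofs there do not depend.

\section{Discussion}\label{sec:discussion}

The sign attached to a singularity in the Foxman--Robbins formula is the
product of an orientation and a stability type.  Proposition~\ref{prop:key}
identifies this product directly with the sign of a Jacobian, which remains
meaningful at some degenerate points where the two factors are undefined.
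The formula \eqref{eq:general} covers every spanning disk on which the zeros
of $W$ have nonzero Jacobian.  Singularities of higher corank lie outside
its scope, since $dW$ vanishes there.

\end{document}
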